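# A short proof that the worst-packing symmetric convex disk is a smoothed polygon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hales proved that a centrally symmetric convex disk of least lattice packing density is a smoothed polygon, provided its boundary is piecewise analytic. We deduce this from one observation: shearing the inscribed hexagons changes the area exactly linearly. A separate elementary argument removes the regularity hypothesis, without control theory or computation. The only result quoted from the geometry of numbers is Minkowski's formula for the critical determinant.

## 1. Introduction

A *disk* is a compact convex set $K=-K\subset\mathbb R^2$ with nonempty interior. Write $|K|$ for its area and $\delta(K)$ for its greatest lattice packing density. Following Hales [H11], call $K$ *miserly* if it minimizes $\delta$ among all disks. Call $K$ a *smoothed polygon* if it has the following two properties.

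* **(S1)** $K$ has no corners. Every boundary point is the midpoint of a side of a circumscribed symmetric hexagon whose six side midpoints lie on $\partial K$. These hexagons all have the same area.
* **(S2)** The motion of the six midpoints around $\partial K$ splits into finitely many *links*. During a link, two of the three opposite pairs move along straight lines, and the third pair moves along hyperbolas.

In the language of [H11], (S1) says that $K$ is hexameral, and (S2) says that its boundary is a hyperbolic chain. The first sentence of the next theorem is the main result of [H11].

**Theorem 1.** *A miserly disk with piecewise analytic boundary is a smoothed polygon. It suffices that the boundary be a regular $C^2$ curve outside a finite set.*

**Theorem 2.** *Every miserly disk is a smoothed polygon.*

### Previous work

Reinhardt [R] proved that miserly disks exist and satisfy (S1), and conjectured that they are the affine images of the smoothed octagon. Mahler [M1, M2] independently developed much of the same theory and conjectured that the boundary consists of segments and hyperbolic arcs.

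Hales's proof [H11] quotes Reinhardt's theory and sets up a variational problem on $SL_2(\mathbb R)$. It integrates the Euler–Lagrange equations, computes the second variation at the circle, and uses a separate calculation when one pair of midpoints moves along straight lines.

Theorem 2 is the main result of the book of Hales and Vajjha [HV], which builds on [H17]. That proof uses the Pontryagin maximum principle and a computer-assisted analysis of chattering. Xue [X] reproved Theorem 2 using the maximum principle and a "harmonic bound" on the costate, and went on to a computer-assisted proof of the full Reinhardt conjecture. Xue also reports independent proofs of the conjecture by Vu-Le (formalized in Lean) and Schmutz (computer-assisted), which I know only from that account.

### What is new

The contribution is the proofs.

* **Sections 2 and 3 are a complete proof of Theorem 1.** The single identity (3) replaces the Euler–Lagrange equations, the second variation and the separate calculation. Reinhardt's structure theory is proved, not quoted.
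* **Section 4 proves Theorem 2** from Section 2 alone. It uses no second derivatives, maximum principle, costate or computer. It is not needed for Theorem 1.

Several ideas come from earlier work. The facts in Section 2 are classical in substance [R, M2], and the computation in Lemma 5 is that of [H11, §7.1]. A shear parameter already occurs in [H11, §6], for the case of one straight pair. The new point in Section 3 is that a sheared minimizer is again a minimizer, so the same move handles three curved pairs. The comparison with the circle in Proposition 8 was suggested by Xue's harmonic bound. Proposition 9 is an elementary counterpart of the edge control problem in [HV].

## 2. Boundary triples

Let $\Delta(K)$ be the least determinant of a lattice with no nonzero point in the interior of $K$. Then $\delta(K)=|K|/(4\Delta(K))$, and $\Delta$ is monotone under inclusion. A parallelogram or symmetric hexagon $H$ tiles by a lattice, so $\Delta(H)=|H|/4$.

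Write $u\wedge v$ for the determinant of two vectors. A *triple* is $p=(p_1,p_2,p_3)$, indexed modulo 3, with
$$p_1+p_2+p_3=0,\qquad \det p:=p_1\wedge p_2=p_2\wedge p_3=p_3\wedge p_1>0 .$$
It is a *boundary triple* of $K$ if all $p_j\in\partial K$. Its *hexad* consists of the six points $p_1,-p_3,p_2,-p_1,p_3,-p_2$, which are in counterclockwise order. We use the following classical fact.

**Minkowski's formula** ([Mi]; see [M2, Lemma 2]). *For every disk $K$, $\Delta(K)$ is the least determinant of a boundary triple of $K$.*

**Lemma 3.** *Let $K$ be a disk.*

1. *Every point of $\partial K$ is the first point of a boundary triple.*
2. *If $p$ is a boundary triple, and $q$ is a triple in $K$ with $q_1$ a positive multiple of $p_1$, then $\det q\le\det p$.*
3. *Two boundary triples with the same first point have the same determinant. They coincide unless their second and third points lie on parallel support lines.*

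*Proof.* Rotate and scale so that the given boundary point is $(1,0)$. Let $m$ be the greatest height of a point of $K$, and let $L(y)$ be the length of the horizontal chord at height $y\in[0,m]$. Then $L$ is continuous and concave, and $L(0)=2$.

A triple $q$ in $K$ with $q_1=(l,0)$, $0<l\le1$, amounts to a horizontal segment $[q_2,-q_3]\subset K$ of length $l$ at a height $y>0$. Its determinant is $ly$. It is a boundary triple exactly when $l=1$ and the segment either is a whole chord or lies at height $m$. Either $L(m)\ge1$ or $L$ takes the value 1, which proves part 1.

Let $p$ have height $h=\det p$. If $y\le h$, then $ly\le h$. If $y>h$, then $h<m$, so $L(h)=1$, and concavity gives
$$ly\le yL(y)\le y(2-y/h)\le h .$$
This proves part 2. Applying it in both directions shows that $p_1$ determines $h$. If $h<m$, then $h$ determines the segment. ∎

An *edge* is a maximal nondegenerate closed segment in $\partial K$. Every boundary point is either extreme or *inside* an edge, that is, in its relative interior.

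**Proposition 4** (Reinhardt). *Let $K$ be miserly and $\Delta=\Delta(K)$. Then every boundary triple has determinant $\Delta$, and $K$ has no corners. The tangents at the hexad of a boundary triple bound a nondegenerate hexagon of area $4\Delta$, whose side midpoints are that hexad. In particular, (S1) holds.*

*Proof.* **Triples containing an extreme point $x$.** Remove from $K$ the open balls of radius $1/n$ about $\pm x$, and let $K_n$ be the convex hull of the rest. For large $n$ this is a disk. It omits $x$, so $|K_n|<|K|$, and minimality gives $\Delta(K_n)<\Delta$.

A boundary triple of $K_n$ with determinant $\Delta(K_n)$ is therefore not a boundary triple of $K$. So it has a point within $1/n$ of $x$ or $-x$. A subsequential limit gives, up to sign, a boundary triple of $K$ that contains $x$ and has determinant $\Delta$. By Lemma 3, every boundary triple containing $x$ has determinant $\Delta$.

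**Other triples.** Suppose each $p_j$ is inside an edge, with counterclockwise direction $T_j$. Since $p_{j+1}$ lies between $p_j$ and $-p_j$, we have $T_j\wedge T_{j+1}\ge0$. Choose $v_j=c_jT_j$, not all zero, with $\sum v_j=0$. Two of the $c_j$ have nonnegative product, so
$$v_1\wedge v_2=v_2\wedge v_3=v_3\wedge v_1\ge0 .$$
Thus $\det(p+tv)$ is a convex function of $t$. Move $t$ from 0, in either direction, until one of the three points reaches an end of its edge. That point is extreme, so the determinant there is $\Delta$. Hence $\det p\le\Delta$, and equality holds by Minkowski's formula.

**The hexagon.** Let $p$ be a boundary triple. Choose *any* support lines $\ell_j$ at the $p_j$, and let $H\supset K$ be the intersection of the three strips bounded by $\pm\ell_j$. The lines are not all parallel, since $\pm1\pm1\pm1\ne0$. So $H$ is a hexagon or a parallelogram. As $p$ is a boundary triple of $H$,
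$$\Delta\le\Delta(H)\le\det p=\Delta,$$
and so $|H|=4\Delta$.

We have $K\ne H$, because $\delta(K)\le\delta(\text{circle})<1$. If $H$ were a parallelogram, we could cut off two opposite corners and obtain a hexagon $H'\supset K$ with $\Delta(H')<\Delta$. So $H$ is a hexagon. The lines $\ell_j$ are pairwise nonparallel and carry alternate sides.

The midpoints $m_j$ of these sides form a triple of determinant $|H|/4=\Delta$. Put $v_j=p_j-m_j$, so that $v_j\parallel\ell_j$ and $\sum v_j=0$. The polynomial $\det(m+tv)$ has degree at most two and equals $\Delta$ at $t=0$ and $t=1$. By Minkowski's formula for $H$, it has a local minimum at $0$. It is therefore constant, so $v_j\wedge v_{j+1}=0$ for all $j$. Since the lines are pairwise nonparallel and $\sum v_j=0$, this forces $v=0$. Thus $p=m$.

Finally, $\ell_1$ passes through $p_1$ and through the reflection of the vertex $\ell_2\cap(-\ell_3)$ in the midpoint $-p_3$. So $\ell_2$ and $\ell_3$ determine $\ell_1$. The lines were chosen independently, so the support line at $p_1$ is unique. ∎

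### The moving triple

From now on $K$ is miserly. Its boundary is a $C^1$ curve, and the counterclockwise unit tangents at a boundary triple satisfy $T_j\wedge T_{j+1}>0$. By Lemma 3, each boundary point begins exactly one boundary triple. Thus **the hexads partition $\partial K$**.

Let $p_1(t)$ run counterclockwise around $\partial K$ at unit speed, and let $p(t)$ be its triple. Apply the implicit function theorem to $p_2+p_3=-p_1(t)$, with the positions of $p_2,p_3$ on $\partial K$ as unknowns. The Jacobian is $T_2\wedge T_3\neq0$. So $p(t)$ is $C^1$, and it is $C^2$ wherever $\partial K$ is $C^2$ near all three points.

Up to scale, the only linear relation among the $T_j$ is $\sum(T_{j+1}\wedge T_{j+2})T_j=0$, which has positive coefficients. Since $\sum p_j'=0$, all three points move counterclockwise with positive speed. Each goes round once per period, and
$$p_j\wedge p_j'>0,\qquad p_j'\wedge p_{j+1}'>0. \tag{1}$$

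**Lemma 5.** *If two of the $p_j$ move along straight lines during a time interval, then the third moves along a hyperbola. So the interval is a link, and the three points never all move along straight lines.*

*Proof.* Suppose the two points are $p_2$ and $p_3$. Their lines are not parallel and miss the origin. So in suitable linear coordinates $p_2=(1,u)$ and $p_3=(v,1)$. Since $\det p$ is constant, $uv$ is a constant $k$. Both $u$ and $v$ are strictly monotone, so $k\ne0$. Then $p_1=(-1-v,-1-u)$ lies on the hyperbola
$$(x+1)(y+1)=k. \tag{2}$$
Its asymptotes are the lines followed by $-p_2$ and $-p_3$, and the whole triple is analytic in $u$. ∎

## 3. Proof of Theorem 1

Write $p_j=(x_j,y_j)$. Call a $C^2$ arc *curved* if its curvature is everywhere positive.

**Lemma 6** (shearing). *Let $p(t)$, $t\in I$, be a regular counterclockwise $C^2$ family of boundary triples of a miserly disk $K$. Let the open interval $I$ be so short that the six arcs $\pm p_j(I)$ are disjoint. Suppose each arc is either curved or a horizontal segment. Then:*

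1. *$y_1^2+y_2^2+y_3^2$ is constant on $I$.*
2. *For $f\in C_c^\infty(I)$ and small $|\varepsilon|$, replacing the arcs $\pm p_j$ by $\pm(x_j+\varepsilon fy_j,\;y_j)$ gives another miserly disk $K_\varepsilon$.*

*Proof.* For small $|\varepsilon|$, a curved arc stays curved and a horizontal segment is only reparametrized. Nothing changes near the ends of the arcs. The tangent still turns monotonically through $2\pi$, so the new curve bounds a disk $K_\varepsilon$.

Each hexad has been moved by a linear map of determinant one. So every point of $\partial K_\varepsilon$ begins a boundary triple of determinant $\Delta(K)$. By Lemma 3, $\Delta(K_\varepsilon)=\Delta(K)$. Computing area as $\oint x\,dy$ gives the exact identity
$$|K_\varepsilon|=|K|+\varepsilon\int_I f\,\bigl(y_1^2+y_2^2+y_3^2\bigr)'\,dt. \tag{3}$$
Both signs of $\varepsilon$ are allowed, so minimality makes the integral vanish for every $f$. This proves both assertions. ∎

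*Proof of Theorem 1.* Property (S1) is Proposition 4. Delete the finitely many times at which some $p_j(t)$ lies in the exceptional set. Let $J$ be one of the remaining open intervals. We show that $J$ is a link. The curvatures $\kappa_j$ of the three arcs are continuous on $J$.

Suppose two of them, say $\kappa_1$ and $\kappa_2$, are positive at the same time. Then on some short interval $I$ the first two arcs are curved, and the third is either straight or curved.

*The third arc is straight.* Rotate so that it is horizontal. Then $y_1+y_2=-y_3$ is constant, and by Lemma 6 so is $y_1^2+y_2^2$. Hence $y_1$ is constant, although the first arc is curved. This is a contradiction.

*The third arc is curved.* Fix a nonzero $f\in C_c^\infty(I)$ and a small $\varepsilon>0$. The disks $K_\varepsilon$, $K_{-\varepsilon}$ and $K$ are all miserly, and each has three curved arcs over $I$. Apply part 1 of Lemma 6 to each, with the axes rotated through a right angle. All three sums on the left of
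$$\sum_j(x_j+\varepsilon fy_j)^2+\sum_j(x_j-\varepsilon fy_j)^2-2\sum_jx_j^2=2\varepsilon^2f^2\sum_jy_j^2$$
are then constant. The right side has compact support and is not identically zero. This is again a contradiction.

So at most one curvature is positive at any time. By Lemma 5, some curvature, say $\kappa_1$, is positive somewhere in $J$. Let $J'$ be a component of $\{t\in J:\kappa_1(t)>0\}$. On $J'$ the other two arcs are straight, so $p_1$ follows a hyperbola. The curvature of a hyperbola vanishes nowhere, so by continuity $J'$ has no endpoint inside $J$. Hence $J'=J$, and $J$ is a link. This proves (S2). ∎

This completes the proof of Hales's theorem.

## 4. Removing the regularity hypothesis

Let $K$ be any miserly disk. For $q\in\partial K$, let $\lambda_q$ be the linear functional equal to 1 on the tangent line at $q$. It depends continuously on $q$. Along $\partial K$,
$$\lambda_q(v)\;q\wedge dq=v\wedge dq. \tag{4}$$
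The *face* of $q$ is $K\cap\{\lambda_q=1\}$, which is a point or an edge. Since $K$ has no corners, distinct faces are disjoint.

Let $X(t)$ be the linear map with $X(t)p_j(t)=p_j'(t)$ for all $j$. It is traceless because $\det p(t)$ is constant, and $\det X(t)>0$ by (1). So it has no real eigenvector, and using (1) again,
$$X^2=-(\det X)\,\mathrm{Id},\qquad z\wedge Xz>0\quad(z\ne0). \tag{5}$$

### 4.1 Moving the hexads and taking the convex hull

**Lemma 7.** *Let $q\mapsto Y_q$ be a bounded map from $\partial K$ to traceless matrices, constant on each hexad. Let $\eta:\partial K\to\mathbb R$ be bounded, upper semicontinuous and concave on each edge, with $\lambda_q(Y_qq)\le\eta(q)$ for all $q$. Then*
$$\oint_{\partial K}\eta(q)\;q\wedge dq\ge0 .$$

*Proof.* Choose $c(t)$ so that $p_1(t)$ is an eigenvector of $Z(t)=Y_{p_1(t)}+c(t)X(t)$. By (1) this is possible, with $c$ bounded. For $\varepsilon>0$, let $K_\varepsilon$ be the closed convex hull of all the points $\pm e^{\varepsilon Z(t)}p_j(t)$.

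The triples $e^{\varepsilon Z(t)}p(t)$ have determinant $\Delta(K)$, and their first points take every direction. By Lemma 3, $\Delta(K_\varepsilon)\ge\Delta(K)$. Minimality gives $|K_\varepsilon|\ge|K|$.

For $x\in\partial K$, put $r_\varepsilon(x)=\max\{r:rx\in K_\varepsilon\}$. Then $r_\varepsilon=1+O(\varepsilon)$ uniformly, and
$$0\le|K_\varepsilon|-|K|=\tfrac12\oint(r_\varepsilon^2-1)\;x\wedge dx .$$
By Fatou's lemma, it suffices to show that $\limsup_{\varepsilon\to0}(r_\varepsilon(x)-1)/\varepsilon\le\eta(x)$ for each $x$.

The vector $X(t)q$ is tangent at each $q=\pm p_j(t)$. So every generating point of $K_\varepsilon$ has the form $q+\varepsilon v+O(\varepsilon^2)$, with $(q,v)$ in
$$G=\{(q,v):q\in\partial K,\ |v|\le M,\ \lambda_q(v)\le\eta(q)\}$$
for a fixed $M$. Upper semicontinuity makes $G$ compact. By Carathéodory's theorem,
$$r_\varepsilon(x)\,x=\sum_{i=1}^3\theta_i(q_i+\varepsilon v_i)+O(\varepsilon^2),$$
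with convex weights $\theta_i$ and $(q_i,v_i)\in G$, all depending on $\varepsilon$. Apply $\lambda_x$, which is at most 1 on $K$:
$$\frac{r_\varepsilon(x)-1}{\varepsilon}\le\sum_i\theta_i\lambda_x(v_i)+O(\varepsilon).$$

Take a sequence $\varepsilon\to0$ that realizes the upper limit and along which $\theta_i,q_i,v_i$ converge. In the limit $x=\sum\theta_iq_i$. So each $q_i$ with $\theta_i>0$ lies in the face of $x$ and has $\lambda_{q_i}=\lambda_x$. The upper limit is therefore at most $\sum\theta_i\eta(q_i)$, which is at most $\eta(x)$ by concavity. ∎

### 4.2 Every triple meets a long edge

Let $\rho(t)$ be the greatest length among the faces of $p_1(t),p_2(t),p_3(t)$.

**Proposition 8.** $\inf_t\rho(t)>0$.

*Proof.* We first show that there is a constant $C$ such that, for all times $\sigma$ and $\tau$,
$$\sum_jp_j(\sigma)\wedge X(\tau)p_j(\sigma)\le\sum_jp_j(\tau)\wedge p_j'(\tau)+C\rho(\sigma). \tag{6}$$
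If the hexads at $\sigma$ and $\tau$ coincide, the two sums are equal. Otherwise the two hexads alternate around $\partial K$, since all six points move monotonically. Let $S$ be the union of the six arcs running counterclockwise from a point of the $\tau$-hexad to the next point of the $\sigma$-hexad. It is a union of hexads. Put $X=X(\tau)$, let $Y_q=X$ on $S$ and $Y_q=0$ elsewhere, and set $\eta_0(q)=\lambda_q(Y_qq)$.

At a point $q$ of the $\tau$-hexad, $Xq$ is a forward tangent vector, so $\lambda_q(Xq)=0$. Hence $\eta_0$ is continuous off the $\sigma$-hexad. On an edge that misses the $\sigma$-hexad, $\eta_0$ is affine unless the edge contains such a point $q$. In that case (5) gives
$$\eta_0(q+uXq)=-(\det X)\max(u,0)$$
along the edge, which is concave.

Let $\eta=\sup|\eta_0|$ on the six faces of the $\sigma$-hexad, and $\eta=\eta_0$ elsewhere. Lemma 7 applies to $\eta$. Together with (4), it gives
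$$\int_S Xq\wedge dq\ge-C\rho(\sigma),$$
where $C$ depends only on $K$. Since $X$ is traceless, $Xq\wedge dq=-\frac12d(q\wedge Xq)$. Evaluating at the ends of the six arcs gives (6).

Now suppose that $\rho(\sigma_n)\to0$. We may assume $\sigma_n\to\sigma$. Passing to the limit in (6) and using (5), we get
$$0<\sum_jp_j(\sigma)\wedge X(t)p_j(\sigma)\le\sum_jp_j(t)\wedge p_j'(t)\qquad\text{for all }t. \tag{7}$$
Orientation-preserving linear maps preserve both (7) and miserliness. Identifying $\mathbb R^2$ with $\mathbb C$, we may therefore assume $p_j(\sigma)=\omega^j$, where $\omega=e^{2\pi i/3}$. Then $\Delta(K)=\sqrt3/2$, and
$$p_j(t)=A(t)\,\omega^j+B(t)\,\bar\omega^j,\qquad |A|^2-|B|^2=1. \tag{8}$$
The inverse of $z\mapsto Az+B\bar z$ is $z\mapsto\bar Az-B\bar z$. Hence
$$X(t)z=(\bar AA'-\bar BB')\,z+(AB'-A'B)\,\bar z .$$

Put $\alpha=\operatorname{Im}(\bar AA')$ and $\beta=\operatorname{Im}(\bar BB')$. Since $z\wedge w=\operatorname{Im}(\bar zw)$ and $\sum\omega^{2j}=0$, inequality (7) reads
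$$0<3(\alpha-\beta)\le3(\alpha+\beta).$$
So $\alpha>\beta\ge0$. The curve $A$ winds once about the origin, because $p_3=A+B$ does and $|B|<|A|$. Integrating over a period and using $|A|\ge1$,
$$|K|=\frac16\int\sum_jp_j\wedge p_j'\,dt=\frac12\int(\alpha+\beta)\,dt\ge\frac12\int\frac{\alpha}{|A|^2}\,dt=\frac12\int d\arg A=\pi .$$

But, as Reinhardt and Mahler knew, one can do better than the circle. For small $\varepsilon>0$, the curve
$$\gamma(t)=\sqrt{1+\varepsilon^2}\,e^{it}+\varepsilon e^{-7it}$$
bounds a disk of area $\pi(1-6\varepsilon^2)$. Its boundary triples $\gamma(t+2\pi j/3)$ have the form (8), so by Lemma 3 it has $\Delta=\sqrt3/2$. Its density is less than $\delta(K)$, a contradiction. ∎

### 4.3 When one point moves along an edge

**Proposition 9.** *A closed time interval $J$ during which one of the $p_j$ stays on an edge splits into at most six links.*

*Proof.* Relabel, rotate and scale so that $y_3=-1$ on $J$. Then $K\subset\{|y|\le1\}$ and $y_1+y_2=1$. The tangents at $p_1$ and $p_2$ are not horizontal, so $0<y_1<1$. Also $y_1'>0$ by (1). Use $s=y_1$ as the parameter, so that $y_2=1-s$. The six arcs $\pm p_j(J)$ are disjoint, since a hexad has at most one point on any edge.

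Split $J$ at $s=\frac12$, and first suppose $J\subset[\frac12,1)$.

**Claim.** *There are no $a<b<c$ in $J$ for which $p_2(a)$, $p_1(b)$ and $p_2(c)$ are all extreme.*

Let $f$ be continuous and vanish outside $J$. Put $Y_q(x,y)=(f(s)y,0)$ on the hexad of $p(s)$, $s\in J$, and $Y_q=0$ elsewhere. The function $\eta(q)=\lambda_q(Y_qq)$ is continuous and even, and vanishes on $p_3(J)$. Along an edge traced by $p_1$, it is a positive constant times $sf(s)$. Along an edge traced by $p_2$, it is a positive constant times $-(1-s)f(s)$. On these edges $s$ is an affine parameter. By (4),
$$\oint\eta\;q\wedge dq=2\int_J f(s)\,(2s-1)\,ds. \tag{9}$$

We now choose $f\le0$ so that $\eta$ is concave on edges. Let $E_i$ be the open set of interior times of $J$ at which $p_i$ is inside an edge. By Lemma 5, $E_1\cap E_2=\varnothing$. Define
$$g(s)=\begin{cases}-2/s,&s\in E_1,\\ 2/(1-s),&s\notin E_1,\end{cases}$$
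and let $\varphi$ be a primitive of $\exp\int g$. Then $\varphi$ is $C^1$ and $\varphi'>0$. The function $s^2\varphi'$ is locally constant on $E_1$, and $(1-s)^2\varphi'$ is locally constant on $E_2$. So $s\varphi$ is locally affine on $E_1$, and $(1-s)\varphi$ is locally affine on $E_2$.

Suppose $a,b,c$ violate the claim. Let $f$ vanish outside $(a,c)$, equal $-1$ at $b$, and be an affine function of $\varphi$ on each of $[a,b]$ and $[b,c]$. Then $\eta$ is locally affine inside every edge, except possibly at the times $a,b,c$.

The derivative $f'$ jumps down at $a$ and $c$, and up at $b$. So $sf$ has concave kinks at $a$ and $c$, and $-(1-s)f$ has a concave kink at $b$. The remaining kinks occur at $\pm p_2(a)$, $\pm p_1(b)$ and $\pm p_2(c)$, and these points are not inside edges. Thus $\eta$ is concave on every edge. But (9) is negative, contrary to Lemma 7. This proves the claim.

The set of times in $J$ at which $p_2$ is extreme is closed. If it is empty, $p_2$ moves along a line throughout $J$. Otherwise let $a\le c$ be its first and last elements. Then $p_2$ moves along a line before $a$, and along a line after $c$. By the claim, $p_1$ moves along a line on $[a,c]$. By Lemma 5, $J$ splits into at most three links.

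For $J\subset(0,\frac12]$, replace $f$ by $-f$ and exchange the roles of $p_1$ and $p_2$ in the claim. This again gives at most three links. ∎

*Proof of Theorem 2.* Property (S1) is Proposition 4. By Proposition 8, there is $\rho_0>0$ such that at every time some $p_j$ lies on an edge of length at least $\rho_0$. There are finitely many such edges. So a period is covered by finitely many closed intervals to which Proposition 9 applies. A common refinement of the resulting links gives (S2). ∎
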